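\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Non-proper \'etale endomorphisms of the affine quadric]
{Non-proper \'etale endomorphisms of the affine quadric and of Danielewski surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the smooth affine quadric surface over an algebraically
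closed field of characteristic zero has an \'etale endomorphism of degree
$12$, and is therefore a counterexample to the generalized Jacobian
conjecture. The construction applies to the complement of any ample section
in a Hirzebruch surface. We deduce that the conjecture fails for the smooth
Danielewski surfaces $xy=p(z)$ with $p$ of degree three, with $p=z^{n}-z$
for $n\geq2$, and with $p=z^{n}-1$ for $n$ even. This answers a question of
Dubouloz and Palka in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

The question whether an \'etale endomorphism of a smooth variety has to be
proper was raised by Miyanishi \cite{Miy85}. A variety for which the answer
is positive is said to satisfy the generalized Jacobian conjecture. This is
the case for curves, for varieties of log general type, and for
$\mathbb{Q}$-homology planes of negative logarithmic Kodaira dimension whose
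fundamental group is neither cyclic nor $\mathbb{Z}_{2}*\mathbb{Z}_{2}$, see
\cite{GuMi99,Miy15,DubPal18}. It is not the case for affine spaces of
dimension at least three, by the recent example of Alp\"oge
\cite{Alp26,Gao26}. In dimension two, Dubouloz and Palka \cite{DubPal18}
found non-proper \'etale endomorphisms of the simply connected surfaces
$x^{r}y=z^{n}-1$, where $r,n\geq2$. Unlike the plane, these surfaces cannot
be completed by a chain of rational curves. Dubouloz and Palka pointed to
the case of chains as the main remaining one, and asked whether the
conjecture holds for the surfaces $xy=z^{n}-1$
\cite[Question in \S1]{DubPal18}.

For $n=1$ this is the Jacobian conjecture for $\A^{2}$. For $n=2$ the
surface is the smooth affine quadric, that is, the complement of the
diagonal in $\PP^{1}\times\PP^{1}$. It is homogeneous under
$\mathrm{SL}_{2}$ and is obtained from $\A^{2}$ by adding one affine line.
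It is also the first of the affine $\A^{1}$-bundles over $\PP^{1}$, which
Wright \cite{Wri97} studied in connection with the plane conjecture. Our
first result shows that the answer is already negative for this surface.

\begin{thm}\label{thm:quadric}
The smooth affine quadric surface has a non-proper \'etale endomorphism of
degree $12$. More generally, the complement of an ample section with
self-intersection $d$ in a Hirzebruch surface has a non-proper \'etale
endomorphism of degree $(d+1)(d+2)$.
\end{thm}

Formulas for the quadric are given in Example \ref{exa:explicit}. By
Gizatullin's classification \cite{Giz70}, it follows that among affine
surfaces completable by one smooth rational curve, only $\A^{2}$ and the
complement of a smooth conic in $\PP^{2}$ can satisfy the conjecture.

The proof uses two $\A^{1}$-fibrations of the same surface, a fibration $v$
over $\A^{1}$ and a fibration $x$ over $\PP^{1}$. Integrating $1-v$ along
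the fibers of $x$ produces a morphism which is ramified along the fiber
$v=1$ only. This morphism is not finite, and one of the curves that its
source lacks lies in the fiber $v=\infty$, with multiplicity $d+1$. We
delete the ramified fiber, add this curve, and remove the multiplicity by a
cyclic cover. The resulting surface contains a copy of the original one.
Each of these operations has a precedent. On a suitable affine plane, the
ramified morphism sweeps out the tangent lines of a rational curve, which is
the mechanism identified by Speyer in the three-dimensional example, see
\cite[\S3]{Gao26}. There the ramification is removed with the help of a
third variable. Cyclic covers are the classical way to remove multiple
fibers, see \cite{Fie94}, and covers which contain a copy of the surface
they cover occur in \cite{DubPal18}.

We next consider the Danielewski surfaces
$D_{p}=\{vw=p(z)\}\subset\A^{3}$, where $p$ is a monic polynomial with
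simple roots. They carry the nowhere vanishing $2$-form
$\omega=v^{-1}dv\wedge dz$.

\begin{thm}\label{thm:dan}
The surface $D_{p}$ has a non-proper \'etale endomorphism in each of the
following cases:

a) $p$ has degree $2$ or $3$,

b) $p=z^{n}-1$ with $n\geq2$ even,

c) $p=z^{n}-z$ with $n\geq2$.

\noindent In case a) there is such an endomorphism which preserves $\omega$
and has degree $12$ or $36$ respectively.
\end{thm}

The question of Dubouloz and Palka thus has a negative answer for $n=3$ and
for every even $n$, and there are counterexamples $D_{p}$ with $p$ of any
degree at least two. Case a) also says that the Poisson algebra of a regular
semisimple coadjoint orbit of $\mathrm{SL}_{2}$ is isomorphic to a proper
Poisson subalgebra of itself. For the standard bracket on a polynomial ring,
an example of this kind in four variables is given in \cite{Lon26}. We do
not settle the surfaces $xy=z^{n}-1$ with $n=1$ or with $n\geq5$ odd, nor
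the complement of a smooth conic.

Section one contains a valuative criterion for \'etaleness and the
coordinates that we use on the surfaces involved. Section two explains how
to replace a ramified fiber and proves Theorem \ref{thm:quadric}. In section
three we construct three kinds of \'etale morphisms between
$\A^{1}$-fibered surfaces and obtain Theorem \ref{thm:dan} by composing
them.

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero, and
surfaces are irreducible. We write $\mu_{N}\subset k$ for the set of $N$-th
roots of unity.

\subsection{\'Etale morphisms and valuations}

Valuations are trivial on $k$ and have value group $\mathbb{Z}$. The
valuation given by a prime divisor $C$ of a smooth surface is denoted by
$\ord_{C}$. If $\varpi$ is a uniformizer along $C$, then $O(\varpi^{i})$
stands for a function of order at least $i$ along $C$. Let $X$ be a smooth
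surface and let $K$ be a finite extension of $k(X)$. We say that a valuation
of $K$ is \emph{\'etale over $X$} if its restriction to $k(X)$ equals
$\ord_{\Gamma}$ for some prime divisor $\Gamma$ of $X$.

\begin{lem}\label{lem:criterion}
Let $f:V\dashrightarrow X$ be a dominant rational map of smooth surfaces,
with $X$ affine. Then $f$ is an \'etale morphism if and only if $\ord_{C}$
is \'etale over $X$ for every prime divisor $C$ of $V$.
\end{lem}

\begin{proof}
Necessity is clear. If the condition holds, regular functions on $X$ pull
back to functions without poles on $V$, so $f$ is a morphism. It is \'etale
at the generic point of every prime divisor, because the ramification index
is one and the residue extension is separable. The locus where $f$ is not
\'etale is the zero divisor of its Jacobian, hence is empty.
\end{proof}

\begin{lem}\label{lem:line}
Let $\nu$ be a valuation of a purely transcendental extension $k(\tau,t)$
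such that $\nu(\tau)=1$.

a) If $\nu(t)=0$ and the residue of $t$ does not belong to $k$, then $\nu$
is the order along the line $\{\tau=0\}$ of $\Spec k[\tau,t]$.

b) If the residue field of $\nu$ is not $k$, then there are
$\beta\in k[\tau^{\pm1}]$ and $e\in\mathbb{Z}$ such that $\nu$ is the order
along the line $\{\tau=0\}$ of $\Spec k[\tau,\tau^{-e}(t-\beta)]$.
\end{lem}

\begin{proof}
In a), the residue of $t$ is transcendental over $k$. So
$\nu(\sum a_{j}t^{j})=\min\nu(a_{j})$ for all $a_{j}\in k[\tau]$, which is
the assertion. For b), put $t_{0}=t$ and $e_{i}=\nu(t_{i})$. As long as the
residue $c_{i}$ of $\tau^{-e_{i}}t_{i}$ belongs to $k$, put
$t_{i+1}=t_{i}-c_{i}\tau^{e_{i}}$. The $e_{i}$ increase strictly. If the
process did not stop, $k(\tau)$ would be dense in $k(\tau,t)$ and the
residue field would be $k$. So it stops, and a) applies to the last
$\tau^{-e_{i}}t_{i}$.
\end{proof}

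All surfaces in Theorems \ref{thm:quadric} and \ref{thm:dan} contain
$\A^{2}$ as an open subset, hence have no nontrivial connected finite
\'etale cover. Their \'etale endomorphisms of degree larger than one are
therefore automatically non-proper.

\subsection{Models of complements of ample sections}

For $d\geq2$ and $c\in k[y^{\pm1}]$, let $T_{d}(c)$ be the surface obtained
by gluing $\Spec k[y,w]$ and $\Spec k[t,v]$ by means of
\[
t=y^{-1},\qquad w=c(y)+t^{d}v.
\]
It is a torsor under $\mathcal{O}_{\PP^{1}}(-d)$. This torsor is nontrivial
exactly when $c$ involves a monomial $y^{-i}$ with $0<i<d$. We use the
following theorem of Danilov and Gizatullin.

\begin{thm}[{\cite[Remark 4.8.6 and Theorem 5.8.1]{GiDa77}, see also
\cite{FKZ09,DubFin14}}]\label{thm:DG}
Let $d\geq2$. The total space of a nontrivial
$\mathcal{O}_{\PP^{1}}(-d)$-torsor is the complement of an ample section
with self-intersection $d$ in a Hirzebruch surface. In particular it is
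affine. Any two such complements are isomorphic.
\end{thm}

\begin{notation}\label{nota:Sd}
We put $S_{d}=T_{d}(y^{1-d})$ and $F=\{t=0\}\subset S_{d}$. The function
$v=y^{d}w-y$ is regular on $S_{d}$. The complement of the chart
$\Spec k[t,v]$ is the line $L=\{y=0\}$. Along $L$, the function $v$ is a
uniformizer and
\begin{equation}\label{eq:u}
u=v^{2-d}\Bigl(t+\frac{1}{v}\Bigr)=\frac{w}{(y^{d-1}w-1)^{d-1}}
\end{equation}
restricts to $\pm w$. So $\ord_{L}$ is the order along the line $\{v=0\}$ of
$\Spec k[v,u]$. This is the gluing description of the smooth
$\A^{1}$-fibration $v:S_{d}\to\A^{1}$ given in \cite{DubFin14} and
\cite[\S3.2]{Dub22}.
\end{notation}

\subsection{Surfaces of Danielewski type}

\begin{notation}\label{nota:Y}
Let $\Sigma\subset k$ be finite, and for $a\in\Sigma$ let
$\Lambda_{a}\subset k$ be finite and nonempty. Put
$\pi(v)=\prod_{a\in\Sigma}(v-a)$ and choose $G\in k[v,z]$ such that
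$G(a,z)=\prod_{\lambda\in\Lambda_{a}}(z-\lambda\pi'(a))$ for all
$a\in\Sigma$. We put
\[
Y(\Lambda_{a})_{a\in\Sigma}=\{\pi(v)w=G(v,z)\}\subset\A^{3},
\qquad t=z/\pi(v),\qquad\omega=dv\wedge dt.
\]
For $\Sigma=\{0,1\}$ we write $Y(\Lambda_{0},\Lambda_{1})$. The surface
$D_{p}$ is the case where $\Sigma=\{0\}$ and $\Lambda_{0}$ is the set of
roots of $p$.
\end{notation}

Over $\A^{1}\setminus\Sigma$, the fibration $v$ is trivial with fiber
coordinate $t$. Its fiber over $a\in\Sigma$ is the disjoint union of the
lines $L_{a,\lambda}=\{v=a,\ z=\lambda\pi'(a)\}$, $\lambda\in\Lambda_{a}$.
Since $G(a,z)$ has simple roots, the surface is smooth, $v-a$ is a
uniformizer along $L_{a,\lambda}$, and $t-\lambda/(v-a)$ is regular along
this line and restricts to a coordinate on it. Hence $\omega$ is regular and
nowhere vanishing. By Lemma \ref{lem:line} a), the valuations of $k(v,t)$
given by the prime divisors of the surface do not depend on $G$, so neither
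does the surface. Comparing with Notation \ref{nota:Sd}, we find
$S_{2}=D_{z(z+1)}$, with $z=tv=yw-1$ and $\omega=dy\wedge dw$.

\begin{lem}\label{lem:moves}
Let $Y=Y(\Lambda_{a})_{a\in\Sigma}$.

a) The isomorphism class of $(Y,\omega)$ does not change if each
$\Lambda_{a}$ is translated by a constant $c_{a}$, if $\Sigma$ is moved by
an affine transformation, or if a point $a$ for which $\Lambda_{a}$ has one
element is removed from $\Sigma$.

b) Multiplying all the $\Lambda_{a}$ by $c\in k^{*}$ replaces $(Y,\omega)$
by $(Y,c\omega)$.

c) Replacing the $\Lambda_{a}$ by nonempty subsets gives an open subset of
$Y$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:criterion} to the birational maps
$t\mapsto t+\sum c_{a}/(v-a)$, $(v,t)\mapsto(\alpha v+\gamma,t/\alpha)$,
$t\mapsto ct$ and to the identity of $k(v,t)$. A birational \'etale morphism
is an open immersion.
\end{proof}

\begin{rem}\label{rem:chart}
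Suppose that $p(0)=0$ and consider the function $x=z/w$ on $D_{p}$. For a
nonzero root $\lambda$ of $p$, let $C_{\lambda}=\{w=0,\ z=\lambda\}$. The
complement of these lines is $\Spec k[x,w]$, on which $z=xw$, $v=xp(z)/z$
and $\omega=dx\wedge dw$. Along $C_{\lambda}$, both $w$ and $x^{-1}$ are
uniformizers, and $x(z-\lambda)$ restricts to the coordinate
$\lambda v/p'(\lambda)$.
\end{rem}

\section{\'Etale endomorphisms of complements of ample sections}

\subsection{Replacing a ramified fiber}\label{subsec:replace}

In this subsection, $V$ is one of the surfaces $S_{d}$ or $D_{p}$, so that
$k(V)=k(v,t)$. We put $R=\{v=1\}\subset V$ and consider a morphism
$g:V\to X$ to a smooth affine surface which is \'etale outside $R$. A
\emph{hidden fiber of multiplicity $N\geq1$} of $g$ is a valuation $\nu$ of
$k(V)$ which is \'etale over $X$ and satisfies $\nu(v)=-N$. It corresponds
to a curve in the normalization of $X$ in $k(V)$ along which $v$ has a pole
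of order $N$.

For $N\geq1$, $e\in\mathbb{Z}$ and $\beta\in k[\tau^{\pm1}]$, the
substitution
\begin{equation}\label{eq:subst}
v=1-\tau^{-N},\qquad t=\beta+\frac{\tau^{e}}{N}\,s
\end{equation}
makes $k(\tau,s)$ an extension of degree $N$ of $k(v,t)$. It defines an
\'etale morphism from $\Spec k[\tau^{\pm1},s]$ onto the open subset
$\{v\neq1\}$ of $\Spec k[v,t]$, and
\begin{equation}\label{eq:form}
dv\wedge dt=\tau^{e-N-1}d\tau\wedge ds.
\end{equation}
Let $\zeta\in\mu_{N}$ be such that $\zeta^{e}=\zeta$. Since
$v=N\zeta^{-1}(\tau-\zeta)+O((\tau-\zeta)^{2})$, the function
$\delta_{\zeta}=\tau^{e}/(N(\tau-\zeta))-1/v$ is regular at $\tau=\zeta$.
For every $\lambda\in k$ we have
\begin{equation}\label{eq:local}
t-\frac{\lambda}{v}
=\frac{\tau^{e}}{N}\Bigl(s-\frac{\lambda}{\tau-\zeta}\Bigr)
+\beta+\lambda\delta_{\zeta}.
\end{equation}

\begin{prop}\label{prop:replace}
Suppose that $g$ has a hidden fiber of multiplicity $N$.

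a) If $V=S_{d}$, then there is an \'etale morphism $S_{d}\to X$ of degree
$N\deg g$.

b) Let $V=D_{p}$ and let $\Lambda$ be the set of roots of $p$. Suppose that
$X$ has a nowhere vanishing $2$-form $\omega_{X}$ such that
$g^{*}\omega_{X}=\pm(1-v)^{\varepsilon}\omega$ with $\varepsilon\in\{0,1\}$.
Then there is an \'etale morphism $Y(\Lambda)_{\zeta\in\mu_{N}}\to X$ of
degree $N\deg g$ which pulls $\omega_{X}$ back to $\pm\omega$. Here the same
set $\Lambda$ is attached to every $\zeta\in\mu_{N}$.
\end{prop}

\begin{proof}
Let $\nu$ be the hidden fiber and let $\varpi$ be a uniformizer for it. The
field $k(\tau,t)$, where $\tau^{-N}=1-v$, is obtained from $k(V)$ by
extracting an $N$-th root of the $\nu$-unit $\varpi^{N}(1-v)$. So $\nu$ is
unramified in it. Any extension of $\nu$ is thus \'etale over $X$, takes the
value $1$ on $\tau$, and has residue field larger than $k$. By Lemma
\ref{lem:line} b), we can choose $\beta$ and $e$ in \eqref{eq:subst} so that
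the order along the line $\{\tau=0\}$ of $\Spec k[\tau,s]$ is \'etale over
$X$. This remains true if an element of $\tau^{e}k[\tau]$ is added to
$\beta$.

a) We use this freedom to arrange that $\beta-\delta_{1}$ vanishes to order
at least $d-2$ at $\tau=1$. Let $S'$ be a copy of $S_{d}$ whose coordinates
$(v,t)$ are $(\tau-1,s)$, and let $L'$ and $u'$ be the corresponding line
and function of Notation \ref{nota:Sd}. We check the condition of Lemma
\ref{lem:criterion} for $S'\dashrightarrow X$. It holds for $\{\tau=0\}$ by
construction. It holds for the prime divisors of $\Spec k[\tau^{\pm1},s]$,
because this surface is \'etale over $V\setminus R$. The only other prime
divisor is $L'$. By \eqref{eq:u} and \eqref{eq:local} with $\zeta=1$ and
$\lambda=-1$, we have $u=au'+b$, where $a,b\in k(\tau)$ are regular at
$\tau=1$ and $a(1)\neq0$. Since $v$ has order one along $L'$, Lemma
\ref{lem:line} a) shows that $\ord_{L'}$ restricts to $\ord_{L}$ on $k(V)$.
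As $L\subset V\setminus R$, it is \'etale over $X$.

b) By \eqref{eq:form}, the pullback of $\omega_{X}$ is
$\pm\tau^{e-(\varepsilon+1)N-1}d\tau\wedge ds$. It has order zero along
$\{\tau=0\}$, so $e=(\varepsilon+1)N+1$. Therefore \eqref{eq:local} applies
to every $\zeta\in\mu_{N}$. Take $(\tau,s)$ as the coordinates $(v,t)$ of
$Y(\Lambda)_{\zeta\in\mu_{N}}$. By \eqref{eq:local} and Lemma
\ref{lem:line} a), the order along $L_{\zeta,\lambda}$ restricts on $k(V)$
to the order along $L_{0,\lambda}\subset V\setminus R$. The open subset
$\{\tau(\tau^{N}-1)\neq0\}$ is \'etale over $V\setminus R$, and the
remaining prime divisor is $\{\tau=0\}$. Lemma \ref{lem:criterion} applies
again.
\end{proof}

\subsection{A morphism ramified along one fiber}\label{subsec:g}

On $S_{d}$, put $x=y+w$. Then $k[y,w]=k[x,w]$ and $v=w(x-w)^{d}-(x-w)$. Let
$Q\in k[x,w]$ be the primitive of $1-v$ with respect to $w$ which vanishes
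for $w=0$. Explicitly,
\begin{equation}\label{eq:Q}
Q(x,w)=(1+x)w-\frac{w^{2}}{2}-x^{d+2}\,\Phi\Bigl(\frac{w}{x}\Bigr),
\qquad\text{where}\quad
\Phi(\xi)=\int_{0}^{\xi}\sigma(1-\sigma)^{d}\,d\sigma .
\end{equation}
Put $c(x)=\frac{1}{2}x^{2-d}+x^{1-d}$. Let $X_{d}$ be the surface
$T_{d}(c)$, with its charts written as $\Spec k[x,Q]$ and
$\Spec k[x^{-1},Q']$, where $Q'=x^{d}(Q-c(x))$. Since $c$ involves
$x^{1-d}$, Theorem \ref{thm:DG} shows that $X_{d}$ is affine and isomorphic
to $S_{d}$.

\begin{lem}\label{lem:g}
The functions $x$ and $Q$ define a morphism $g:S_{d}\to X_{d}$ of degree
$d+2$ which is \'etale outside $R$, and
\begin{equation}\label{eq:jac}
dx\wedge dQ=(1-v)\,dy\wedge dw.
\end{equation}
\end{lem}

\begin{proof}
The polynomial $Q$ has degree $d+2$ in $w$, and \eqref{eq:jac} holds by its
definition. So $g$ is regular on $\Spec k[y,w]$ and \'etale there outside
$R$. Since $X_{d}$ is affine, it remains to check that $g$ is regular and
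\'etale at the generic point of $F$.

Along $F$ we have $w=t^{d-1}(1+tv)$ and $x=t^{-1}(1+t^{d}+t^{d+1}v)$. So
$x^{-1}$ is a uniformizer and $x^{d-1}w=1+\rho$ with $\rho=O(t)$. The
monomials of $Q$ other than $xw$, $w$ and $x^{d}w^{2}$ are $w^{2}$ and the
$x^{d-j}w^{j+2}$ with $1\leq j\leq d$. Their orders are $2d-2$ and $dj+d-2$,
which are at least $d$. Hence
\[
Q=xw-\tfrac{1}{2}x^{d}w^{2}+w+O(t^{d})
=\tfrac{1}{2}x^{2-d}(1-\rho^{2})+x^{1-d}(1+\rho)+O(t^{d})
=c(x)+O(t^{d}).
\]
Thus $x^{-1}$ and $Q'$ are regular along $F$. In these coordinates
\eqref{eq:jac} reads
\[
d(x^{-1})\wedge dQ'=(1-v)(xt)^{d-2}\,dt\wedge dv,
\]
and the right-hand side does not vanish at the generic point of $F$.
\end{proof}

\begin{lem}\label{lem:hidden}
The morphism $g$ has a hidden fiber of multiplicity $d+1$.
\end{lem}

\begin{proof}
The polynomial $\Phi$ has degree $d+2$ and vanishes to order exactly two at
$0$, so it has a root $\xi_{0}\neq0$. Since $\Phi(1)=1/((d+1)(d+2))$, we
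have $\xi_{0}\neq1$. Therefore
$\Phi'(\xi_{0})=\xi_{0}(1-\xi_{0})^{d}\neq0$.

The completion of $k(X_{d})$ along the line $\{x^{-1}=0\}$ is
$k(Q')((x^{-1}))$. The field $k(S_{d})$ is generated over $k(X_{d})$ by
$\xi=w/x$, subject to the irreducible equation
\begin{equation}\label{eq:xi}
x^{-d-2}\bigl(Q(x,x\xi)-c(x)-x^{-d}Q'\bigr)=0.
\end{equation}
By \eqref{eq:Q}, the left-hand side belongs to $k[Q',x^{-1},\xi]$ and is
congruent to $-\Phi(\xi)$ modulo $x^{-1}$. Hensel's lemma gives a solution
$\xi\in k(Q')[[x^{-1}]]$ congruent to $\xi_{0}$, hence an embedding of
$k(S_{d})$ into the completion. The induced valuation $\nu$ is \'etale over
$X_{d}$. Finally $v=x^{d+1}\xi(1-\xi)^{d}-x(1-\xi)$, so $\nu(v)=-(d+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadric}}

By Lemmas \ref{lem:g} and \ref{lem:hidden} and Proposition
\ref{prop:replace} a), there is an \'etale morphism $S_{d}\to X_{d}$ of
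degree $(d+1)(d+2)$. By Theorem \ref{thm:DG}, both surfaces are isomorphic
to the complement of any ample section with self-intersection $d$. The
quadric is the case $d=2$, in which $(x,Q)\mapsto(y,w)=(x,Q-\frac{1}{2})$
identifies $X_{2}$ with $S_{2}$ directly. \qed

\begin{example}\label{exa:explicit}
For $d=2$ we have $N=3$ and $e=7$, and the construction gives the following
endomorphism of $\{vw=z(z+1)\}$. Choose $\theta,\kappa\in k$ with
$\theta^{2}=-2$ and $\kappa^{3}=2-\theta$. Put $\tau=1+v$, $T=\kappa\tau$
and
\begin{gather*}
t_{1}=T+\frac{1+\theta}{6}\,T^{3}+\frac{1}{3}\,T^{4}
+\frac{1+\theta}{72}\,T^{5}+\frac{\tau^{7}z}{3v},\\
z_{1}=t_{1}(1-\tau^{-3}),\qquad w_{1}=t_{1}(1+z_{1}),\qquad
x=w_{1}+t_{1}^{-1}.
\end{gather*}
The endomorphism is $(v,w,z)\mapsto(xZ,W,Z)$, where
\[
W=w_{1}-\frac{z_{1}^{2}}{2}+\frac{(1-2z_{1})w_{1}^{2}}{6}
-\frac{w_{1}^{4}}{12},\qquad Z=xW-1.
\]
The cancellation of the poles along $\{\tau=0\}$ can be checked by expanding
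in $T$. One finds $x=(\theta-1)T^{-1}+O(T)$ and
$W=-\frac{1}{3}(1+\theta)T+O(T^{2})$, so that $Z=O(T)$.
\end{example}

\section{\'Etale endomorphisms of Danielewski surfaces}

We call a morphism between two surfaces of Notation \ref{nota:Y}
\emph{unimodular} if it pulls $\omega$ back to $\pm\omega$. Such a morphism
is \'etale. Throughout this section, $\Lambda$ denotes the set of roots of
$p$.

\subsection{Morphisms to Danielewski surfaces}

When $\deg p\geq2$, the surface $D_{p}$ is obtained from the quadric by
adding lines. The next proposition shows that the endomorphism of the
quadric extends over them once suitable lines are added to its source.

\begin{prop}\label{prop:to}
For distinct $\lambda_{0},\lambda_{1}\in\Lambda$, there is a unimodular
morphism of degree $12$
\[
Y(\Lambda\setminus\{\lambda_{0}\},\{\lambda_{0},\lambda_{1}\})
\longrightarrow D_{p}.
\]
\end{prop}

\begin{proof}
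By Lemma \ref{lem:moves}, we may assume that $\lambda_{0}=0$ and
$\lambda_{1}=1$. We write $W,Z$ for the coordinates $w,z$ of $D_{p}$ and put
$x=Z/W$, keeping the letters $v,t,y,w$ for $S_{2}$. Set $Q=W+\frac{1}{2}$.
Then $Q'=x(Z-1)$, so Remark \ref{rem:chart} identifies $X_{2}$ with the open
subset $\Spec k[x,W]\cup C_{1}$ of $D_{p}$. Lemma \ref{lem:g} thus gives a
morphism $g:S_{2}\to D_{p}$ of degree $4$ with $g^{*}\omega=(1-v)\omega$.

We repeat the proof of Lemma \ref{lem:hidden} over the ring
$A=k[Z][[x^{-1}]]$. Equation \eqref{eq:xi} takes the form
$x^{-4}(Q(x,x\xi)-\frac{1}{2}-Zx^{-1})=0$, and it has a solution $\xi\in A$
congruent to $\xi_{0}$ modulo $x^{-1}$. This embeds $k(S_{2})$ into the
fraction field of $A$, with $t=1/(x(1-\xi))\in A$. The element
$x^{-3}(1-v)$ of $A$ is congruent to a nonzero constant, so it is the cube
of a unit. Hence there is $\tau\in x^{-1}A^{*}$ such that $v=1-\tau^{-3}$.
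The embedding extends to $k(\tau,t)$, and $A=k[Z][[\tau]]$.

Regard $t$ as a series in $Z$ and $\tau$, and choose $\beta\in k[\tau]$
congruent to $t|_{Z=0}$ modulo $\tau^{7}$. Define $s\in k[Z]((\tau))$ by
\eqref{eq:subst} with $N=3$ and $e=7$. Then $s|_{Z=0}\in k[[\tau]]$, and
\eqref{eq:form} gives
\begin{equation}\label{eq:unimod}
d\tau\wedge ds=(1-v)\,dv\wedge dt=dx\wedge dW=x^{-1}dx\wedge dZ.
\end{equation}
Evaluating on the derivations $\partial/\partial\tau$ and
$\partial/\partial Z$ of $k[Z]((\tau))$, we obtain
$\partial s/\partial Z=x^{-1}\partial x/\partial\tau$. This belongs to
$-\tau^{-1}+A$, because $x\tau\in A^{*}$. Integrating with respect to $Z$,
we conclude that
\begin{equation}\label{eq:s}
s\in-\frac{Z}{\tau}+A.
\end{equation}

Let $Y'=Y(-(\Lambda\setminus\{0\}),\{0,-1\})$, with $(\tau,s)$ as its
coordinates $(v,t)$. We apply Lemma \ref{lem:criterion} to the rational map
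$Y'\dashrightarrow D_{p}$, which has degree $12$. The open subset
$\{\tau\neq0\}$ of $Y'$ is the union of $\Spec k[\tau^{\pm1},s]$ and of the
line $L_{1,-1}$. The former is \'etale over $S_{2}\setminus R$. By
\eqref{eq:local}, the order along the latter restricts to $\ord_{L}$ on
$k(S_{2})$.

There remain the lines $L_{0,-\lambda}$, $\lambda\in\Lambda\setminus\{0\}$.
The substitution $Z=\lambda+\tau Z'$ embeds $A$ into $k[Z'][[\tau]]$, and
the $\tau$-adic order then defines a valuation $\nu_{\lambda}$ of
$k(\tau,s)$. By \eqref{eq:s}, the residue of $s+\lambda/\tau$ is $-Z'$ plus
a constant. So $\nu_{\lambda}$ is the order along $L_{0,-\lambda}$, by Lemma
\ref{lem:line} a). On the other hand $\nu_{\lambda}(x^{-1})=1$, and the
residue of $x(Z-\lambda)=x\tau Z'$ is a nonzero constant multiple of $Z'$.
By the same lemma and Remark \ref{rem:chart}, the restriction of
$\nu_{\lambda}$ to $k(D_{p})$ is $\ord_{C_{\lambda}}$.

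So $Y'\to D_{p}$ is an \'etale morphism, and it is unimodular by
\eqref{eq:unimod}. We finish by applying Lemma \ref{lem:moves} b) with
$c=-1$.
\end{proof}

\subsection{Morphisms from Danielewski surfaces}

A second integration along the fibers of a fibration over $\PP^{1}$ gives
morphisms in the opposite direction.

\begin{prop}\label{prop:from}
Suppose that $p$ has degree $n\geq3$ and that $p(0)=0$. Let $P$ be a
primitive of $p(z)/z$, and suppose that its critical values
$q_{\lambda}=P(\lambda)$, $\lambda\in\Lambda\setminus\{0\}$, are pairwise
distinct. Let $Y$ be the surface of Notation \ref{nota:Y} for which $\Sigma$
consists of the $q_{\lambda}$ and $\Lambda_{q_{\lambda}}=\{0,\lambda\}$.
Then there is a unimodular morphism $D_{p}\to Y$ of degree $n$.
\end{prop}

\begin{proof}
Write $(\bar{v},\bar{t})$ for the coordinates $(v,t)$ of $Y$. By Lemma
\ref{lem:moves}, $Y$ contains $\Spec k[\bar{v},\bar{t}]$ and the planes
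$\Spec k[\bar{v},\bar{t}-\lambda/(\bar{v}-q_{\lambda})]$ as open subsets.
With the notation of Remark \ref{rem:chart}, define
$g:D_{p}\dashrightarrow Y$ by
\[
\bar{v}=P(z)-w,\qquad\bar{t}=-x.
\]
This map is regular on $\Spec k[x,w]$. Along $C_{\lambda}$ we have
$z-\lambda=O(w)$, hence $\bar{v}-q_{\lambda}=-w+O(w^{2})$ and
$\bar{t}=-\lambda/w+O(1)$. So $\bar{t}-\lambda/(\bar{v}-q_{\lambda})$ is
regular along $C_{\lambda}$. Since $Y$ is affine, $g$ is a morphism. It is
\'etale outside $R$, because
\[
d\bar{v}\wedge d\bar{t}=(xP'(z)-1)\,dx\wedge dw=-(1-v)\,\omega.
\]

The field $k(D_{p})$ is generated over $k(Y)=k(x,\bar{v})$ by $z$, subject
to the irreducible equation $P(z)-z/x=\bar{v}$ of degree $n$. Fix
$\lambda\in\Lambda\setminus\{0\}$. The function $x$ has a simple pole along
the line $L_{q_{\lambda},\lambda}$ of $Y$, and the equation reduces there to
$P(z)=q_{\lambda}$. The root $\lambda$ of $P-q_{\lambda}$ has multiplicity
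exactly two and $n\geq3$, so there is another root $z_{0}$. It is simple,
since the critical values are distinct. By Hensel's lemma, $k(D_{p})$ has a
valuation which is \'etale over $Y$, for which $x$ has a simple pole and $z$
has residue $z_{0}$. As $v=xP'(z)$, this is a hidden fiber of multiplicity
one. Proposition \ref{prop:replace} b) with $N=1$ gives the result.
\end{proof}

\subsection{Repeating a degenerate fiber}

If $D_{p}$ is a proper open subset of a larger surface, the additional
curves provide hidden fibers of large multiplicity, and no integration is
needed.

\begin{prop}\label{prop:repeat}
Suppose that $p$ has degree $m\geq2$ and let $\Pi\subset k$ have two
elements. Let $j\geq1$ and $N=m(jm-1)$. Then there is a unimodular morphism
$Y(\Lambda)_{\zeta\in\mu_{N}}\to Y(\Lambda,\Pi)$.
\end{prop}

\begin{proof}
We may assume that $\Pi=\{0,b\}$. The complement of the line $L_{1,b}$ in
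$Y(\Lambda,\Pi)$ is $D_{p}$, with coordinates $v$, $z=vt$ and $w=p(z)/v$.
Along $L_{1,b}$, the function $v$ is a unit, $z$ has a simple pole and $w$
has a pole of order $m$. The functions
\[
v_{1}=p(z+w^{j})/w,\qquad w_{1}=w,\qquad z_{1}=z+w^{j}
\]
define an automorphism of $D_{p}$ which preserves
$\omega=w^{-1}dz\wedge dw$. Since $jm>1$, the function $v_{1}$ has a pole of
order $jm^{2}-m=N$ along $L_{1,b}$. In the coordinates $(v_{1},w_{1},z_{1})$,
the order along $L_{1,b}$ is therefore a hidden fiber of multiplicity $N$ of
the inclusion $D_{p}\subset Y(\Lambda,\Pi)$. Now apply Proposition
\ref{prop:replace} b) with $\varepsilon=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dan}}

\subsubsection{Degrees two and three}

The exchange of $v$ and $w$ is an automorphism of $D_{p}$ which changes the
sign of $\omega$. So it suffices to find unimodular endomorphisms of the
stated degrees. If $\deg p=2$, the source of the morphism in Proposition
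\ref{prop:to} is $D_{p}$ by Lemma \ref{lem:moves} a), and we are done.

If $\deg p=3$, we may assume that $\Lambda=\{0,a,b\}$. A primitive $P$ of
$(z-a)(z-b)$ satisfies $P(a)-P(b)=(b-a)^{3}/6\neq0$. Proposition
\ref{prop:from} and Lemma \ref{lem:moves} a) give a unimodular morphism
$D_{p}\to Y(\{0,a\},\{0,b\})$ of degree $3$. Proposition \ref{prop:to} with
$\lambda_{0}=b$ and $\lambda_{1}=0$ gives one of degree $12$ in the opposite
direction. Their composite has degree $36$, which proves a).

\subsubsection{The polynomials $z^{n}-1$ and $z^{n}-z$}

By a), we may assume that $n\geq3$. In case b) put $r=n$ and
$\lambda_{0}=1$. In case c) put $r=n-1$ and $\lambda_{0}=0$. The set
$\Lambda'=\Lambda\setminus\{\lambda_{0}\}$ is $\mu_{r}\setminus\{1\}$ or
$\mu_{r}$ respectively, and its cardinality $m\geq2$ is $r-1$ or $r$. In
both cases $N=m((r-1)m-1)$ is divisible by $r$. Choose
$\lambda_{1}\in\Lambda'$. Proposition \ref{prop:repeat}, applied to
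$\Lambda'$ with $j=r-1$, and Proposition \ref{prop:to} give \'etale
morphisms
\begin{equation}\label{eq:chain1}
Y(\Lambda')_{\zeta\in\mu_{N}}\longrightarrow
Y(\Lambda',\{\lambda_{0},\lambda_{1}\})\longrightarrow D_{p}.
\end{equation}

In both cases $D_{p}$ is an open subset of $D_{z(z^{r}-1)}$. The primitive
$z^{r+1}/(r+1)-z$ of $z^{r}-1$ takes the value $-r\zeta/(r+1)$ at
$\zeta\in\mu_{r}$. These values are distinct, and a homothety takes each of
them to the corresponding $\zeta$. Proposition \ref{prop:from} and Lemma
\ref{lem:moves} a) thus give \'etale morphisms
\begin{equation}\label{eq:chain2}
D_{p}\longrightarrow D_{z(z^{r}-1)}\longrightarrow
Y(\{0,\zeta\})_{\zeta\in\mu_{r}}.
\end{equation}

It remains to connect \eqref{eq:chain2} to \eqref{eq:chain1}. Let $\eta$ be
a primitive $r$-th root of unity. By Lemma \ref{lem:moves} b), the last
surface in \eqref{eq:chain2} is isomorphic to
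$Y(\{0,(\eta-1)\zeta\})_{\zeta\in\mu_{r}}$. For $\zeta\in\mu_{r}$, the set
$\{0,(\eta-1)\zeta\}$ is a translate of $\{\zeta,\eta\zeta\}$ and also of
$\{-\zeta,-\eta\zeta\}$. In case c), the first of these pairs lies in
$\Lambda'$. In case b), $r$ is even and at least $4$, so the two pairs are
disjoint subsets of $\mu_{r}$, and one of them lies in $\Lambda'$. Select
such a pair for every $\zeta\in\mu_{r}$, and one element of $\Lambda'$ for
every $\zeta\in\mu_{N}\setminus\mu_{r}$. By Lemma \ref{lem:moves}, this
defines an open immersion
\[
Y(\{0,\zeta\})_{\zeta\in\mu_{r}}\hookrightarrow
Y(\Lambda')_{\zeta\in\mu_{N}}.
\]
Together with \eqref{eq:chain2} and \eqref{eq:chain1}, it gives an \'etale
endomorphism of $D_{p}$ whose degree is a multiple of $12$. This proves b)
and c). \qed

\end{document}
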